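\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\non}{\operatorname{non}}

\title{Large Continuum, global $\Sigma$-Uniformization and a projective Well-Order without Cohen Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every cardinal $\kappa$ of uncountable cofinality we construct a generic extension of $L$ with the Sacks property in which $2^{\aleph_0}=\kappa$, the reals have a lightface $\Delta^1_3$ well-order, and $\Sigma^1_n$-uniformization holds for all $n\ge 2$. In this model $\mathfrak a=\mathfrak u=\mathfrak i=\aleph_1$, with coanalytic witnesses. This answers a question of Bergfalk, Fischer and Switzer. A second model has the same well-order and uniformization properties, together with the values of Cicho\'n's diagram known from the random model.
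\end{abstract}

\section{Introduction}

This article asks which universes with a large continuum can retain the descriptive set theory of $L$. We consider two features of $L$: a projective well-order of the reals, and the position of the uniformization property in the projective hierarchy. Projective determinacy excludes both. It makes all projective sets measurable, and it places uniformization alternately at $\Pi^1_{2n+1}$ and $\Sigma^1_{2n+2}$ (see \cite{Kechris}).

\begin{definition}
\emph{$\Sigma^1_n$-uniformization} holds if every $\Sigma^1_n$ relation $A\subseteq 2^\omega\times2^\omega$ contains the graph of a function whose domain is the projection of $A$ and whose graph is $\Sigma^1_n$. \emph{Global $\Sigma$-uniformization} is the assertion that this holds for all $n\ge2$.
\end{definition}

Pointclasses are lightface unless printed in boldface. Lightface uniformization implies boldface uniformization by means of universal sets.

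Addison \cite{Addison} derived global $\Sigma$-uniformization in $L$ from the canonical well-order. Harrington \cite{Harrington} showed that a projective well-order is compatible with a large continuum, and $\Delta^1_3$ well-orders with $2^{\aleph_0}>\aleph_2$ have since been combined with many constellations of cardinal characteristics \cite{FFZ,FFMM}. Hoffelner forced global $\Sigma$-uniformization first with $2^{\aleph_0}=\aleph_2$ \cite{HoBPFA}, then with a $\Delta^1_3$ well-order and any regular value of the continuum \cite{HoLarge}, and then also together with Martin's Axiom \cite{HoMA}.

As far as we know, all constructions of a projective well-order with $2^{\aleph_0}>\aleph_2$ use finite support iterations. These add Cohen reals, and if their length has uncountable cofinality they force $\non(\mathcal M)\le\cov(\mathcal M)$. Coding without Cohen reals is possible by the method of Fischer and Friedman \cite{FF} (see also \cite{FFK}), but it needs a countable support iteration and so stops at $2^{\aleph_0}=\aleph_2$. With that method Bergfalk, Fischer and Switzer obtained a $\Delta^1_3$ well-order together with coanalytic witnesses to $\mathfrak a=\mathfrak u=\mathfrak i=\aleph_1<2^{\aleph_0}=\aleph_2$. They asked whether the same is possible with $2^{\aleph_0}>\aleph_2$ \cite[Question~2]{BFS}.

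We give a coding method which is subject to neither restriction. An extension of $L$ has the \emph{Sacks property} if for each of its functions $g$ from $\omega$ to the ordinals there is $F\in L$ with $|F(m)|\le 2^m$ and $g(m)\in F(m)$ for all $m$. All characteristics in Cicho\'n's diagram are then equal to $\aleph_1$ (see \cite{BJ}).

\begin{theorem}\label{thm:sacks}
Assume $V=L$ and let $\kappa$ be a cardinal of uncountable cofinality. There is a cofinality-preserving generic extension with the Sacks property in which
\begin{enumerate}
\item $2^{\aleph_0}=\kappa$, the reals have a $\Delta^1_3$ well-order, and global $\Sigma$-uniformization holds;
\item there are a mad family, an ultrafilter base and a maximal independent family, each of which is $\Pi^1_1$ and has size $\aleph_1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:random}
Assume $V=L$ and let $\kappa$ be a cardinal of uncountable cofinality. There is a cofinality-preserving, $\omega^\omega$-bounding generic extension which satisfies item~1 of Theorem~\ref{thm:sacks} and
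\[ \non(\mathcal N)=\mathfrak d=\aleph_1,\qquad \cov(\mathcal N)=\kappa. \]
\end{theorem}

The complexity of the well-order is optimal by Mansfield's theorem \cite{Mansfield}. We also show that the side $\Sigma$ is forced on us even if we only ask for reduction: in $\mathsf{ZFC}$, reduction cannot hold for two consecutive classes $\boldsymbol\Pi^1_n$ (Proposition~\ref{prop:dual}).

The proofs use no long iteration. We start from a graph with labelled edges. In a single step, with countable supports, we add one real for each vertex and one real for each edge, the latter being generic over the reals of its two endpoints. The conditions are perfect sets from a family which is built with $\diamondsuit$. The family is sparse enough to make the generic edges the only solutions of a fixed $\Pi^1_2$ formula. Thus any constructible graph, of any size, becomes definable from reals. We then choose a graph which describes names for all reals, together with the conditions which force bounded statements about them.

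The use of $\diamondsuit$ to obtain unique generics is due to Jensen \cite{Jensen}. His forcing was iterated with countable support by Abraham \cite{Abraham}, used in finite support products by Kanovei and Lyubetsky \cite{KL1}, and iterated along trees by Friedman, Gitman and Kanovei \cite{FGK}. Our fusion arguments are modelled on those for side-by-side Sacks forcing \cite{Baumgartner} and for iterations of Sacks forcing along partial orders \cite{Kanovei}. The closest technique we know is in \cite{KL2}, where generalized iterations are combined with Jensen's method to separate forms of choice and comprehension. The last step of the uniformization proof is Addison's argument.

The article is organized as follows. Section~2 introduces the conditions and the fusion. Section~3 constructs the family of perfect sets and the resulting forcings. Section~4 defines the $\Pi^1_2$-predicates and shows that they have no unwanted solutions. Section~5 chooses the graph, and Section~6 verifies the properties of the extension.

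\section{Perfect sets indexed by graphs, fusion}

We write $\C=2^\omega$, and $[t]$ for the set of reals extending the string $t$. Borel sets and functions are identified with their codes and are reinterpreted in outer models. A \emph{cube} is a countable product of nonempty perfect subsets of $\C$.

\begin{definition}
A \emph{vertex set} is a nonempty perfect subset of $\C$. An \emph{edge set} is a compact $Z\subseteq\C^3$ whose projection to the first two coordinates is a product $P\times P'$ of vertex sets, called its \emph{base}, and such that the projection $Z\to P\times P'$ is an open map with perfect fibres.
\end{definition}

If $R\subseteq P$ and $R'\subseteq P'$ are vertex sets, the \emph{restriction} $Z|(R\times R')=Z\cap(R\times R'\times\C)$ is again an edge set. For a vertex or edge set $X$, let $X^t$ be the set of points of $X$ whose last coordinate extends $t$. We call $t$ \emph{full} for a vertex set $X$ if $X^t\neq\emptyset$, and full for an edge set $X$ if $X^t$ projects onto the base of $X$. In both cases $X^t$ is a set of the same kind as $X$. A string which is full for an edge set is full for all its restrictions.

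The \emph{pieces} of a vertex set $P$ are the sets $P^t$ with $t$ full. The pieces of an edge set $Z$ are the sets $(Z|(R\times R'))^t$, where $R,R'$ are pieces of the factors of the base and $t$ is full for the restriction. If $(x,y,w)\in Z$ and $t\subseteq w$, then by openness of the projection $t$ is full for the restriction of $Z$ to small enough pieces around $x$ and $y$. This has two consequences.
\begin{itemize}
\item The pieces of a vertex or edge set are relatively clopen and form a basis of its topology.
\item For every $n$, a vertex set has $n$ pairwise incompatible full strings, and so does some restriction of a given edge set to a product of pieces.
\end{itemize}

A \emph{vertex} is a pair $(\alpha,j)$, where $\alpha$ is an ordinal and $j<2$. An \emph{edge} is a tuple $(\alpha,\beta,\gamma,j)$, where $\alpha,\beta,\gamma$ are ordinals and $2\le j<\omega$. It leads from the vertex $(\alpha,0)$ to the vertex $(\beta,1)$, and $\gamma$ only serves to allow parallel edges. Vertices and edges are called \emph{indices}, and $j$ is their \emph{sort}. A \emph{graph} is a set of indices which contains the endpoints of its edges. $I_\delta$ is the graph of all indices whose ordinals $\alpha,\beta,\gamma$ lie below $\delta$. Let $c(i)$ be the least graph containing $i$. For $x\in\C^\Gamma$ we put $x[v]=x(v)$ if $v$ is a vertex, and $x[e]=(x(u),x(v),x(e))$ if $e$ is an edge from $u$ to $v$.

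Suppose we are given a set of \emph{generators} of each sort. Those of sort $j<2$ are vertex sets, and include $\C$. Those of sort $j\ge2$ are edge sets whose bases are products of a generator of sort $0$ and one of sort $1$, and include $\C^3$. They determine a \emph{supply} $\Q=(\Q^j\mid j<\omega)$ as follows. For $j<2$, $\Q^j$ consists of the pieces of the generators of sort $j$. For $j\ge 2$ it consists of all sets $(Z|(R\times R'))^t$, where $Z$ is a generator of sort $j$, $R\in\Q^0$, $R'\in\Q^1$, $R\times R'$ is contained in the base of $Z$, and $t$ is full for the restriction. A supply is closed under pieces and under restrictions to such products $R\times R'$.

\begin{definition}
A \emph{condition} over $\Q$ is a function $p$ on a countable graph such that $p(i)\in\Q^j$ for every index $i$ of sort $j$, and $p(e)$ has base $p(u)\times p(v)$ for every edge $e$ from $u$ to $v$. We let $q\le p$ if $\dom q\supseteq\dom p$ and $q(i)\subseteq p(i)$ for all $i\in\dom p$. We write $x\in[p]$ if $x[i]\in p(i)$ for all $i\in\dom p$.
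\end{definition}

Let $p,r$ be conditions with $r(i)\subseteq p(i)$ on the common domain. Then $p\wedge r$ denotes the condition which agrees with $r$ on $\dom r$ and with $p$ on $\dom p\setminus\dom r$, except that the sets at edges are restricted to their new bases. It extends both $p$ and $r$. In particular we can \emph{replace} $p(i)$ by any subset of the right sort from the supply, by taking for $r$ the corresponding condition on $c(i)$.

\begin{definition}
Let $J$ be a countable graph and let $d:J\to\omega$ have finite support. Let $\Sigma_d$ be the finite set of all $\sigma$ which assign to each $i\in J$ a binary string of length $d(i)$. A \emph{system} is a family $(p_\sigma\mid\sigma\in\Sigma_d)$ of conditions with domain $J$, its \emph{boxes}, such that for all $i\in J$:
\begin{enumerate}
\item if $\sigma$ and $\tau$ agree on $c(i)$, then $p_\sigma(i)=p_\tau(i)$;
\item otherwise $p_\sigma(i)\cap p_\tau(i)=\emptyset$.
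\end{enumerate}
A \emph{refinement} is a system $(p'_\sigma\mid\sigma\in\Sigma_d)$ with $p'_\sigma\le p_\sigma$ for all $\sigma$. Its domain may be larger, in which case $d$ is extended by zeros.
\end{definition}

\begin{lemma}\label{lem:shrink}
Let $(p_\sigma\mid\sigma\in\Sigma_d)$ be a system with domain $J$.
\begin{enumerate}
\item (Shrinking a box.) If $r\le p_\sigma$, there is a refinement with $p'_\sigma=r$ such that, whenever $i\in J$ and $\tau$ disagrees with $\sigma$ on $c(i)$, the set $p'_\tau(i)$ is $p_\tau(i)$ or a restriction of it.
\item (Splitting.) If $i\in J$, there is a system $(p'_\tau)$ in which $d(i)$ is increased by one and $p'_\tau\le p_\sigma$ whenever $\tau$ extends $\sigma$ coordinatewise.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Define $p'_\tau(i)$ for $i\in\dom r$, treating vertices first. If $\tau$ agrees with $\sigma$ on $c(i)$, let it be $r(i)$. This case includes all new vertices. Otherwise take $p_\tau(i)$, or $\C^3$ if $i$ is a new edge, and restrict it to its new base if $i$ is an edge. The result depends only on $\tau\res c(i)$. The disjointness clause is inherited at old indices, and at a new edge it holds because the bases are disjoint.

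2. If $i$ is an edge, shrink the boxes one after another so that each $p_\sigma(i)$ has two incompatible full strings. This only restricts the sets at $i$, so strings found earlier remain full. If $i$ is a vertex, no preparation is needed. Choose two such strings $t_0,t_1$ depending only on $\sigma\res c(i)$. The two boxes which succeed $p_\sigma$ are obtained by replacing $p_\sigma(i)$ by $p_\sigma(i)^{t_0}$ and by $p_\sigma(i)^{t_1}$.
\end{proof}

A \emph{fusion sequence} on $J$ is a sequence of systems $S^m=(p^m_\sigma\mid\sigma\in\Sigma_{d^m})$, each obtained from the previous one by splitting and refining, such that $J$ is the union of the domains and, for each $i\in J$, we have $d^m(i)\to\infty$ and the diameters of the sets $p^m_\sigma(i)$ tend to $0$.

\begin{lemma}\label{lem:limit}
For every fusion sequence on $J$ there is a continuous $H:\C^J\to\C^J$ such that $H(y)\in[p^m_\sigma]$ whenever $y$ extends $\sigma$ coordinatewise. Let $K\subseteq\C^J$ be a cube and put
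\[ q(i)=\{H(y)[i]\mid y\in K\}. \]
Then $q(v)$ is a vertex set for each vertex $v$, and $q(e)$ is an edge set with base $q(u)\times q(v)$ for each edge $e$ from $u$ to $v$. For $i$ in the domain of $S^m$, the sets $q(i)\cap p^m_\sigma(i)$ are relatively clopen in $q(i)$ and cover it. Finally, for every graph $\Gamma$, each point of $[q\res\Gamma]$ agrees on $J\cap\Gamma$ with $H(y)$ for some $y\in K$.
\end{lemma}

\begin{proof}
Let $H(y)[i]$ be the unique point in all the sets $p^m_\sigma(i)$ for which $y$ extends $\sigma$. These points cohere, because the base at an edge is the product of the sets at its endpoints. By the two clauses in the definition of a system, $y[i]\mapsto H(y)[i]$ is a well-defined continuous injection. For an edge it is thus a homeomorphism of $K_u\times K_v\times K_e$ onto $q(e)$ which commutes with the projections to the first two coordinates. So $q(e)$ is an edge set. The finitely many closed sets $p^m_\sigma(i)$ cover $q(i)$ and are pairwise equal or disjoint. For the last claim, take the preimages of the given point at each index of $J\cap\Gamma$. They cohere by injectivity at the vertices, and the remaining coordinates of $y$ can be chosen freely.
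\end{proof}

We call $q$ the \emph{limit of the sequence on $K$}. The last claim of the lemma is an inclusion between compact sets, so it persists in outer models.

\section{Coding forcings}

In this section the constructions take place in $L$.

\begin{definition}
A family $\mathcal B$ of Borel subsets of $\C$ is \emph{cube dense} if for every continuous $f:\C^\omega\to\C$ there are a cube $K$ and $B\in\mathcal B$ with $f[K]\subseteq B$.
\end{definition}

Fix a cube dense family $\mathcal B$ which is given by a $\Sigma^1_2$ set of codes. It is needed only for item~2 of Theorem~\ref{thm:sacks} and will be specified in Section~\ref{sec:witness}. There is a function, $\Sigma_1$ over $L_{\omega_1}$, which selects a suitable cube $K$ for each $f$. Fix also the canonical $\diamondsuit$-sequence, in the form $(A_\delta\subseteq L_\delta\mid\delta<\omega_1)$ which guesses subsets of $L_{\omega_1}$. It is $\Delta_1$ over $L_{\omega_1}$.

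We define by recursion a set of countable ordinals, called \emph{stages}, and for each stage $\delta$ a function $q_\delta$ on $I_\delta$. Let $\Q_\delta$ be the supply generated by $\C$, $\C^3$ and the sets $q_\gamma(i)$ for stages $\gamma<\delta$, where $q_\gamma(i)$ has the sort of $i$. The ordinal $\delta$ is a stage if $L_\delta\models\mathsf{ZF}^-$ and $q_\gamma\in L_\delta$ for all stages $\gamma<\delta$.

Let $\delta$ be a stage. A \emph{$\delta$-system} is a system over $\Q_\delta$ which belongs to $L_\delta$. The operations of Lemma~\ref{lem:shrink} can be carried out within the $\delta$-systems. The ordinals mentioned in a $\delta$-system are bounded in $\delta$. So $I_\delta$ always contains unused vertices of both sorts, and unused edges of every sort between given endpoints. We consider the following countably many requirements on a $\delta$-system.
\begin{enumerate}
\item[(R1)] For $j<2$ and $P\in\Q^j_\delta$: there is a vertex $v$ of sort $j$ such that $p_\sigma(v)\subseteq P$ for all $\sigma$.
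\item[(R2)] For $j\ge2$, $Z\in\Q^j_\delta$ with base $P\times P'$, and vertices $u,v\in I_\delta$ of sorts $0,1$: there is an edge $e$ of sort $j$ from $u$ to $v$ such that $p_\sigma(e)\cap(P\times P'\times\C)\subseteq Z$ for all $\sigma$.
\item[(R3)] For a stage $\gamma<\delta$ and $i\in I_\delta$: each $p_\sigma(i)$ is contained in a set $q_\gamma(i')$, where $i'$ has the same sort as $i$.
\end{enumerate}
Each requirement can be met by a refinement. For (R1), give an unused vertex the value $P$ in all boxes. For (R2), first shrink the boxes so that each $p_\sigma(u)$ is contained in $P$ or disjoint from it, and likewise for $v$ and $P'$. Then take an unused edge $e$. Let $p_\sigma(e)$ be the restriction of $Z$ to $p_\sigma(u)\times p_\sigma(v)$ if this product is contained in $P\times P'$, and the restriction of $\C^3$ otherwise. For (R3), shrink the boxes one after another, using Lemma~\ref{lem:seal} below, whose proof refers only to stages below $\delta$.

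We read $A_\delta$ as the tagged union of three objects: a condition $p\in L_\delta$ over $\Q_\delta$, a set $N\subseteq L_\delta\times\omega$, and a family $(\D_x\mid x\in L_\delta)$ of sets of $\delta$-systems. If it does not have this form, we use the empty condition and empty sets. Enumerate the requirements in type $\omega$, let $(x_m\mid m<\omega)$ list $L_\delta$, and let $(i_m\mid m<\omega)$ list $I_\delta$ with each index appearing infinitely often.

We build a fusion sequence on $I_\delta$, beginning with the system whose only box is $p$. Step $m$ starts with a $\delta$-system with $2^m$ boxes and refines it as follows.
\begin{enumerate}
\item Refine it into $\D_m$ and then into $\D_{x_m}$, in each case provided that such a refinement exists.
\item Meet the $m$-th requirement.
\item Put $i_0,\dots,i_m$ into the domain, and make the diameters of all sets at these indices at most $2^{-m}$.
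\end{enumerate}
The result is $S^m$. Splitting it at $i_m$ gives the system with which step $m+1$ starts. Now define a continuous $f:\C^{I_\delta}\to\C$ by
\begin{equation}\label{eq:f}
f(y)(m)=1\iff (p^m_\sigma,m)\in N,\quad\text{where $y$ extends $\sigma\in\Sigma_{d^m}$}.
\end{equation}
Identify $I_\delta$ with $\omega$, let $K$ be the cube selected for $f$, and let $q_\delta$ be the limit of the fusion sequence on $K$.

All remaining choices are made $<_L$-least. So the set of stages and the function $\delta\mapsto q_\delta$ are $\Delta_1$ over $L_{\omega_1}$. By Lemma~\ref{lem:limit}, (R1) and (R2) hold with $q_\delta$ in place of the boxes. By (R3), for every stage $\gamma<\delta$, each $q_\delta(i)$ is a finite union of relatively clopen sets, each of which lies in a set $q_\gamma(i')$ of the same sort.

\begin{lemma}\label{lem:seal}
Let $\gamma<\delta\le\omega_1$, where $\gamma$ is a stage, and let $X\in\Q^j_\delta$. Then $X$ has a subset in $\Q^j_\delta$ which is contained in $q_\gamma(i)$ for some $i$ of sort $j$.
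\end{lemma}

\begin{proof}
The set $X$ is derived from some generator. If this generator was added at a stage $\beta\ge\gamma$, then it is a finite union of relatively clopen sets, each lying in some $q_\gamma(i)$ of sort $j$. A small enough piece of $X$ is then as required. So assume that the generator belongs to $\Q^j_\gamma$. If $j<2$, then $X\in\Q^j_\gamma$, and (R1) at stage $\gamma$ gives $q_\gamma(v)\subseteq X$ for some $v$. This proves the lemma for vertex sets.

Let $j\ge2$ and $X=(Z^*|(P\times P'))^t$, where $Z^*\in\Q^j_\gamma$ is the generator. Take a piece $Z\subseteq (Z^*)^t$ of $Z^*$ which contains a point of $X$, and let $R\times R'$ be its base. Then $Z\in\Q^j_\gamma$, and $P\cap R$ and $P'\cap R'$ are pieces of $P$ and $P'$. By the case of vertex sets there are $P_1\in\Q^0_\delta$, $P_1'\in\Q^1_\delta$ and vertices $u,v\in I_\gamma$ of sorts $0,1$ with
\[ P_1\subseteq P\cap R\cap q_\gamma(u),\qquad P_1'\subseteq P'\cap R'\cap q_\gamma(v). \]
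Let $e$ be given by (R2) at stage $\gamma$ for $Z,u,v$. Then $q_\gamma(e)|(P_1\times P_1')$ belongs to $\Q^j_\delta$ and is contained in $Z\cap(P\times P'\times\C)\subseteq X$.
\end{proof}

\begin{definition}
Let $\Q=\Q_{\omega_1}$. For a graph $\Gamma\in L$, the \emph{coding forcing} $\PP_\Gamma$ consists of all constructible conditions over $\Q$ whose domain is contained in $\Gamma$.
\end{definition}

If $\Gamma'\subseteq\Gamma$ is a graph in $L$, then the operation $\wedge$ shows that $\PP_{\Gamma'}$ is a complete subforcing of $\PP_\Gamma$. As $|\Q|=\aleph_1$ and $\mathsf{CH}$ holds, the $\Delta$-system lemma shows that $\PP_\Gamma$ has the $\aleph_2$-c.c. Hence a condition together with a name for an $\omega$-sequence of ordinals involves only a subgraph of size at most $\aleph_1$. When we deal with such a name, we may rename the ordinals and assume that $\Gamma\subseteq I_{\omega_1}$.

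A generic filter $G\subseteq\PP_\Gamma$ determines a unique $a\in\C^\Gamma$ with $a\in[p]$ for all $p\in G$. By density the reals $a(v)$, for vertices $v\in\Gamma$, are pairwise distinct. Moreover
\begin{equation}\label{eq:generic}
G=\{p\in\PP_\Gamma\mid a\in[p]\}.
\end{equation}
Indeed, if $\dom r\supseteq\dom p$ and $r\not\le p$, then some $r(i)$ has a piece disjoint from $p(i)$. So the conditions which either extend $p$ or force $\dot a\notin[p]$ are dense.

\begin{lemma}\label{lem:guess}
Let $\Gamma\subseteq I_{\omega_1}$, $p\in\PP_\Gamma$ and $N\subseteq L_{\omega_1}\times\omega$. For $x\in L_{\omega_1}$ let $\D_x$ be a set of systems over $\Q$ on subgraphs of $I_{\omega_1}$ which is closed under refinement. Suppose that every such system all of whose boxes extend $p$ has a refinement in each $\D_x$. Then there is a stage $\delta$ at which $N\cap L_\delta$ is the set used in \eqref{eq:f} and the following hold.
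\begin{enumerate}
\item $S^m\in\D_m$ for all $m$, and each $\D_x$ with $x\in L_\delta$ contains some $S^m$.
\item The condition $q_\delta\res\Gamma$ extends $p$. It forces that there is $y\in K$ such that $p^m_\sigma\res\Gamma\in\dot G$ whenever $y$ extends $\sigma\in\Sigma_{d^m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $\diamondsuit$ there is a $\delta$ such that $A_\delta$ is the restriction of the given data to $L_\delta$, and $L_\delta$ is elementary in $L_{\omega_1}$ with predicates for the data and for $\gamma\mapsto q_\gamma$. Then $\delta$ is a stage and $\Q_\delta=\Q\cap L_\delta$. The fusion starts with $p$, and by elementarity all attempted refinements exist. This gives the first item. The second follows from Lemma~\ref{lem:limit} and \eqref{eq:generic}.
\end{proof}

\begin{lemma}\label{lem:sacks}
Let $G\subseteq\PP_\Gamma$ be generic over $L$. Then $L[G]$ has the Sacks property and the same cofinalities as $L$, and every real of $L[G]$ belongs to a member of $\mathcal B$.
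\end{lemma}

\begin{proof}
Let $\dot g$ be a name for an $\omega$-sequence of ordinals and let $p$ be a condition. We may assume $\Gamma\subseteq I_{\omega_1}$. Let $\D_m$ consist of the systems in which each $p_\sigma\res\Gamma$ decides $\dot g(m)$, and let the other $\D_x$ contain all systems. The hypothesis of Lemma~\ref{lem:guess} holds, since we can shrink each box in turn to some $p_\sigma\wedge r$ with $r\le p_\sigma\res\Gamma$ deciding $\dot g(m)$. As $S^m$ has $2^m$ boxes, $q_\delta\res\Gamma$ allows at most $2^m$ values for $\dot g(m)$. This is the Sacks property. Together with the $\aleph_2$-c.c.\ it shows that cofinalities are preserved.

If $\dot g$ names a real, apply the lemma with
\[ N=\{(r,m)\mid r\in\PP_{I_{\omega_1}},\ r\res\Gamma\Vdash\dot g(m)=1\}. \]
Then $q_\delta\res\Gamma$ forces $\dot g\in f[K]$, and $f[K]$ is contained in a member of $\mathcal B$.
\end{proof}

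\section{Suitable $\Pi^1_2$-predicates}

For a stage $\delta$ and $j\ge2$ let
\[ B^j_\delta=\bigcup\{q_\delta(e)\mid e\in I_\delta\text{ is an edge of sort }j\}, \]
and for $y\in\C^3$ define
\[ \Phi(j,y)\ \equiv\ y\in B^j_\delta\text{ for every stage }\delta. \]
In every model with $\omega_1=\omega_1^L$ this is $\Pi_1$ over the hereditarily countable sets, hence $\Pi^1_2$. Let $G\subseteq\PP_\Gamma$ be generic over $L$, with generic point $a$.

\begin{lemma}\label{lem:complete}
If $e\in\Gamma$ is an edge of sort $j$, then $\Phi(j,a[e])$ holds.
\end{lemma}

\begin{proof}
For each stage $\delta$, the conditions $p$ with $p(e)\subseteq B^j_\delta$ are dense by Lemma~\ref{lem:seal}.
\end{proof}

The next lemma, applied to Dirac measures, says that $\Phi$ has no other solutions in $L[G]$. The version for measures will show that random forcing adds none either.

\begin{lemma}\label{lem:sound}
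In $L[G]$, let $\mu$ be a Borel probability measure on $\C^3$ such that $\mu(\{a[e]\})=0$ for all edges $e\in\Gamma$ of sort $j$. Then $\mu(B^j_\delta)=0$ for some stage $\delta$.
\end{lemma}

\begin{proof}
Let $p$ force the hypothesis for the name $\dot\mu$. As $\mu$ is coded by a real, we may assume $\Gamma\subseteq I_{\omega_1}$. For an edge $i\in I_{\omega_1}$ of sort $j$ and $k<\omega$, let $\D_{(i,k)}$ consist of the systems with $i$ in their domain such that for all $\sigma,\tau$,
\[ p_\sigma\res\Gamma\Vdash\dot\mu(p_\tau(i))\le\varepsilon,\qquad\text{where }\varepsilon=2^{-k}/|\Sigma_d|. \]
The other $\D_x$ contain all systems. The displayed property is preserved by refinements. So, to verify the hypothesis of Lemma~\ref{lem:guess}, it suffices to treat one pair $(\sigma,\tau)$ in a system whose boxes extend $p$ and whose domain contains $i$.

\emph{Case 1: $i\in\Gamma$, and $\sigma$ and $\tau$ agree on $c(i)$.} Since $p$ forces $\dot\mu(\{\dot a[i]\})=0$, there are $r\le p_\sigma\res\Gamma$ in $\PP_\Gamma$ and a clopen set $O$ such that $r$ forces $\dot a[i]\in O$ and $\dot\mu(O)\le\varepsilon$. Then $r(i)\subseteq O$, for otherwise some piece of $r(i)$ would miss $O$. Shrink the box $\sigma$ to $p_\sigma\wedge r$. The new set at $i$ in the box $\tau$ is $r(i)$, so we are done.

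\emph{Case 2: otherwise.} First shrink the box $\tau$ so that $p_\tau(i)$ has $n\ge1/\varepsilon$ pairwise incompatible full strings. Choose $r\le p_\sigma\res\Gamma$ in $\PP_\Gamma$ and one of these strings, $t$, such that $r\Vdash\dot\mu(\C^2\times[t])\le\varepsilon$. Shrink the box $\sigma$ to $p_\sigma\wedge r$. This changes $p_\tau(i)$ only by a restriction. Indeed, if $\sigma$ and $\tau$ disagree on $c(i)$, this is part of Lemma~\ref{lem:shrink}, and if they agree, it holds because $i\notin\dom r$. So $t$ is still full for $p_\tau(i)$. Finally shrink the box $\tau$ by replacing $p_\tau(i)$ with $p_\tau(i)^t$.

Let $\delta$ be given by Lemma~\ref{lem:guess}, let $i\in I_\delta$ have sort $j$, and let $k<\omega$. Some $S^m$ lies in $\D_{(i,k)}$. The condition $q_\delta\res\Gamma$ forces that some $p^m_\sigma\res\Gamma$ is in $\dot G$, and hence that
\[ \dot\mu(q_\delta(i))\le\sum_\tau\dot\mu(p^m_\tau(i))\le2^{-k}. \]
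As $I_\delta$ is countable, it forces $\dot\mu(B^j_\delta)=0$.
\end{proof}

\section{Defining the desired forcing}

We treat the two theorems at the same time. Let $\nu>0$ be an ordinal. In the \emph{random case}, $\BB_\nu$ is the measure algebra of $L$ which adds random reals $R=(r_\alpha\mid0<\alpha<\nu)$. In the \emph{Sacks case}, $\BB_\nu$ is trivial and all $r_\alpha$ are constantly $0$.

\subsection{Writing data into a graph}

Suppose that in $L$ we are given, for $0<\alpha<\nu$, a sequence $\xi^\alpha\in\alpha^\omega$ and a real $z_\alpha$. Put $g_n(0)=0$ for all $n$, and for $\alpha>0$ put
\[ g_0(\alpha)=\alpha,\quad g_{3n+1}(\alpha)=\xi^\alpha_n,\quad g_{3n+2}(\alpha)=\alpha\cdot z_\alpha(n),\quad g_{3n+3}(\alpha)=\alpha\cdot r_\alpha(n). \]
Let $\Gamma_\nu\in L[R]$ consist of the vertices in $I_\nu$ and the edges
\[ e_{\alpha,n}=(\alpha,g_n(\alpha),0,n+2)\qquad(\alpha<\nu,\ n<\omega). \]
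Let $\Gamma^*_\nu\in L$ be the union of all possible values of $\Gamma_\nu$. In the Sacks case $\Gamma^*_\nu=\Gamma_\nu$. In the random case $\Gamma^*_\nu$ contains both candidates for each $e_{\alpha,3n+3}$.

Force over $L$ with $\BB_\nu\times\PP_{\Gamma^*_\nu}$, obtaining $R$, $G$ and $a$. Define
\[ b_\alpha=(a[e_{\alpha,n}]\mid n<\omega),\qquad W_\nu=L[(b_\alpha\mid\alpha<\nu)]. \]
We regard each $b_\alpha$ as a real, and for $\xi\in\nu^\omega$ we write $b_\xi=(b_{\xi_n}\mid n<\omega)$. The reals at the vertices are distinct. Hence $g_n(\alpha)=\beta$ if and only if the $n$-th triple of $b_\alpha$ and the $0$-th triple of $b_\beta$ have the same second entry. In particular one can read off from $b_\alpha$, arithmetically, whether $\alpha>0$, and if so the reals $z_\alpha$ and $r_\alpha$. Thus $W_\nu=L[R][a\res\Gamma_\nu]$.

In the rest of this subsection we write $\Gamma,\Gamma^*$ for $\Gamma_\nu,\Gamma_\nu^*$. In $L[R]$ let
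\[ \QQ=\{p\res\Gamma\mid p\in\PP_{\Gamma^*}\}, \]
ordered in the same way as conditions.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item In the random case, $R$ is random over $L[G]$. In both cases $L[G][R]$ is $\omega^\omega$-bounding over $L$, preserves cofinalities, and each of its countable sets of ordinals is contained in a countable set of $L$.
\item $G_\Gamma=\{s\in\QQ\mid a\in[s]\}$ is $\QQ$-generic over $L[R]$, and $W_\nu=L[R][G_\Gamma]$.
\item If $e\in\Gamma^*\setminus\Gamma$, then $a(e)\notin W_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. It suffices to show that $\BB_\nu$ is dense in the measure algebra of $L[G]$. The rest then follows from Lemma~\ref{lem:sacks} and the usual properties of random forcing. In $L[G]$ let $O$ be an open set which depends on countably many coordinates and has measure at most $1-2\eta$, where $\eta>0$ is rational. Write $O=\bigcup_mC_m$, where the $C_m$ are clopen and $C_m$ has measure at most $\eta4^{-m}$ for $m\ge1$. By the Sacks property there are finite sets $F(m)$ of clopen sets, forming a sequence in $L$, with $C_m\in F(m)$ and $|F(m)|\le2^m$. We may assume that for $m\ge1$ all members of $F(m)$ have measure at most $\eta4^{-m}$. The union of all members of all $F(m)$ is then a constructible open set which contains $O$ and has measure at most $1-\eta$. Passing to complements gives density.

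2. Work in $L[R]$, over which $G$ is generic. Suppose that $p,p'\in\PP_{\Gamma^*}$ and $p'\res\Gamma\le p\res\Gamma$. The set
\[ J=\{i\in\dom p'\mid i\notin\dom p\text{ or }p'(i)\subseteq p(i)\} \]
belongs to $L$ and contains $\Gamma\cap\dom p'$. It is a graph, as $\Gamma$ contains all vertices of $\Gamma^*$. So $p''=p\wedge(p'\res J)$ is a condition with $p''\le p$ and $p''\res\Gamma=p'\res\Gamma$. Thus $p\mapsto p\res\Gamma$ is a projection, and the image of $G$ generates a $\QQ$-generic filter. This filter is $G_\Gamma$, by the argument for \eqref{eq:generic}.

3. Again work in $L[R]$, and let $\dot y$ be a $\QQ$-name for a real. Any condition has an extension $p$ such that $p(e)$ has two incompatible full strings. Choose $p'$ with $p'\res\Gamma\le p\res\Gamma$ such that, for one of these strings $t$, the condition $p'\res\Gamma$ forces $t\not\subseteq\dot y$. Form $p''$ as above, but with $e$ removed from $J$. Then $p''(e)$ is a restriction of $p(e)$. Replacing it by $p''(e)^t$ gives a condition which forces $\dot a(e)\ne\dot y$.
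\end{proof}

\begin{lemma}\label{lem:coding}
\begin{enumerate}
\item In $W_\nu$, the set $\{b_\alpha\mid\alpha<\nu\}$ is $\Pi^1_2$.
\item Every real of $W_\nu$ has the form $f(b_\xi)$, where $\xi\in\nu^\omega\cap L$ and $f$ is a Borel function coded in $L$.
\item Suppose that a statement $\theta$ about $(b_\alpha\mid\alpha<\nu)$, with constructible parameters, holds in $W_\nu$. Then there are $\xi\in\nu^\omega\cap L$ and a Borel set $F$ coded in $L$ such that $b_\xi\in F$, and it is forced that $\dot b_\xi\in F$ implies $W_\nu\models\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that $y\in L[G][R]$ satisfies $\Phi(j,y)$ but differs from $a[e]$ for all $e\in\Gamma^*$ of sort $j$. Over $L[G]$, some condition $E$ of the measure algebra forces this for a name $\dot y$. Let $\mu\in L[G]$ be the distribution of $\dot y$ conditional on $E$. In the Sacks case this is the Dirac measure at $y$. Then $\mu(\{a[e]\})=0$ for all these $e$, while $\mu(B^j_\delta)=1$ for all stages $\delta$. This contradicts Lemma~\ref{lem:sound}.

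By Lemma~\ref{lem:complete} and Lemma~\ref{lem:structure}(3), the solutions of $\Phi(n+2,\cdot)$ in $W_\nu$ are therefore exactly the triples $a[e_{\alpha,n}]$ for $\alpha<\nu$. Hence a sequence $(y_n\mid n<\omega)$ of triples in $W_\nu$ is one of the $b_\alpha$ if and only if $\Phi(n+2,y_n)$ holds for all $n$ and all $y_n$ have the same first entry.

2. For $p\in\PP_{\Gamma^*}$, the statement $a\in[p\res\Gamma]$ is a Borel condition, coded in $L$, on the countably many $b_\alpha$ such that $\alpha$ is mentioned in $\dom p$. Indeed these $b_\alpha$ determine which $i\in\dom p$ lie in $\Gamma$, and they contain $a[i]$ for such $i$.

Let $x$ be a real with $\QQ$-name $\dot x\in L[R]$. For each $k$ choose $p_k\in G$ such that $p_k\res\Gamma$ decides $\dot x(k)$. There is a countable $X\subseteq\PP_{\Gamma^*}$ in $L$ which contains all $p_k$. The set
\[ Y=\{(p,k)\in X\times\omega\mid p\res\Gamma\Vdash_\QQ\dot x(k)=1\} \]
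is, up to a constructible enumeration of $X$, a real of $L[R]$. So it is the value of a constructible Borel function at countably many of the $r_\alpha$, indexed by a set in $L$. Now $x(k)=1$ if and only if $a\in[p\res\Gamma]$ for some $p$ with $(p,k)\in Y$.

3. Some condition $(E,\check p\res\dot\Gamma)$ in the generic filter for $\BB_\nu*\dot\QQ$ forces $\theta$. In any generic extension, this condition lies in the generic filter if and only if $R\in E$ and $a\in[p\res\Gamma]$. As in item~2, this has the form $b_\xi\in F$.
\end{proof}

\subsection{Choosing the data}

Fix $\kappa$ of uncountable cofinality and let $\lambda=\kappa^+$. We first work with $\nu=\lambda$ and reduce the continuum to $\kappa$ afterwards.

Consider the first order language with $<$ and with one $k$-ary relation symbol $S_\psi$ for each $\Pi^1_2$ formula $\psi$ with $k$ free real variables. A formula of this language is $\Delta_0$ if all its quantifiers have the form $\exists v<w$ or $\forall v<w$. The classes $\Sigma_k$ and $\Pi_k$ are defined from $\Delta_0=\Sigma_0=\Pi_0$ as usual.

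A \emph{record} is a tuple $(\xi,F,f,\varphi)\in L$, where $\xi\in\lambda^\omega$, $F\subseteq\C^\omega$ is Borel, $f:\C^\omega\to\C$ is Borel, and $\varphi(v_0,\dots,v_k)$ is a $\Delta_0$ formula. There are $\lambda$ many records. In $L$, list all of them, with repetitions allowed, as
\[ (\xi^\alpha,F_\alpha,f_\alpha,\varphi_\alpha)\qquad(0<\alpha<\lambda), \]
in such a way that $\xi^\alpha\in\alpha^\omega$. Let $x_0$ be the constant $0$ real and, for $\alpha>0$, let
\[ x_\alpha=f_\alpha(b_{\xi^\alpha}). \]
Let $\K_\alpha$ be the structure with universe $\alpha$ and the usual order in which $S_\psi(\gamma_1,\dots,\gamma_k)$ means $\psi(x_{\gamma_1},\dots,x_{\gamma_k})$. By Shoenfield absoluteness, $\K_\alpha$ belongs to $W_\alpha$ and is an initial substructure of $\K_\lambda$.

We define the reals $z_\alpha$ by recursion in $L$. The data below $\alpha$ determine the graph $\Gamma^*_\alpha$, which will be equal to $\Gamma^*_\lambda\cap I_\alpha$. Call $\alpha>0$ \emph{good} if $\BB_\alpha\times\PP_{\Gamma^*_\alpha}$ forces
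\[ \dot b_{\xi^\alpha}\in F_\alpha\ \longrightarrow\ \dot\K_\alpha\models\varphi_\alpha(\xi^\alpha_0,\dots,\xi^\alpha_k). \]
Let $z_\alpha$ code, in a recursive way, the formula $\varphi_\alpha$, Borel codes for $F_\alpha$ and $f_\alpha$, and one bit which tells whether $\alpha$ is good. This completes the definition of the forcing $\BB_\lambda\times\PP_{\Gamma^*_\lambda}$.

\section{Properties of the resulting universe}

\subsection{The well-order and global $\Sigma$-uniformization}

Work in $W_\lambda$ and write $\K=\K_\lambda$. By Lemma~\ref{lem:coding}(2), every real is one of the $x_\alpha$. A relation $X$ on $\lambda$ is \emph{$\Sigma^1_n$ in the codes} if $\{(b_{\gamma_0},\dots,b_{\gamma_k})\mid X(\gamma_0,\dots,\gamma_k)\}$ is $\Sigma^1_n$.

\begin{lemma}\label{lem:translate}
The set $\{(b_\alpha,x_\alpha)\mid\alpha<\lambda\}$ is $\Sigma^1_3$. For $k\ge1$, every relation which is $\Sigma_k$ over $\K$ without parameters is $\Sigma^1_{k+2}$ in the codes.
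\end{lemma}

\begin{proof}
Recall that the relation $g_n(\alpha)=\beta$ is arithmetical in $n$, $b_\alpha$ and $b_\beta$. By Lemma~\ref{lem:coding}(1), the set $\{(b_\alpha,b_{\xi^\alpha})\mid0<\alpha<\lambda\}$ is therefore $\Pi^1_2$. Since a code for $f_\alpha$ can be read off from $b_\alpha$, the first claim follows.

Let $\varphi$ be $\Delta_0$. We claim that $\K\models\varphi(\vec\gamma)$ if and only if there is a good $\alpha$ such that $\varphi_\alpha=\varphi$, the sequence $\xi^\alpha$ begins with $\vec\gamma$, and $b_{\xi^\alpha}\in F_\alpha$. If there is such an $\alpha$, then $\varphi(\vec\gamma)$ holds in $\K_\alpha$, and so in $\K$.

Conversely, suppose that $\K\models\varphi(\vec\gamma)$. Apply Lemma~\ref{lem:coding}(3) to this statement to obtain $\xi$ and $F$. By adding dummy coordinates we may assume that $\xi$ begins with $\vec\gamma$. Choose $\alpha$ whose record contains $\xi$, $F$ and $\varphi$. The implication in the definition of goodness is then forced by $\BB_\lambda\times\PP_{\Gamma^*_\lambda}$. It is absolute to the extension by the complete subforcing $\BB_\alpha\times\PP_{\Gamma^*_\alpha}$, so this subforcing forces it too. Thus $\alpha$ is good, which proves the claim.

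Goodness, $\varphi_\alpha$ and a code for $F_\alpha$ can all be read off from $b_\alpha$. So the claim shows that $\Delta_0$ relations are $\Sigma^1_3$ in the codes, and then so are $\Sigma_1$ relations. The general case follows by induction on $k$, as quantifiers over $\lambda$ become quantifiers over the $\Pi^1_2$ set of the $b_\alpha$.
\end{proof}

\begin{lemma}\label{lem:wo}
In $W_\lambda$ the reals have a $\Delta^1_3$ well-order.
\end{lemma}

\begin{proof}
Order the reals by their least indices in $(x_\alpha\mid\alpha<\lambda)$. Then $x$ precedes $y$ if and only if there are $\alpha<\beta$ with $x=x_\alpha$, $y=x_\beta$ and $\forall\eta<\beta\,(x_\eta\ne x_\beta)$. This is $\Sigma^1_3$ by Lemma~\ref{lem:translate}, and a $\Sigma^1_3$ linear order of all reals is $\Delta^1_3$.
\end{proof}

\begin{lemma}\label{lem:unif}
In $W_\lambda$ global $\Sigma$-uniformization holds.
\end{lemma}

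\begin{proof}
For $\Sigma^1_2$ this is Kond\^o's theorem. Since $\lambda$ is regular, $\K$ satisfies collection. By the usual induction, the $\Sigma_k$ and the $\Pi_k$ relations over $\K$ are therefore closed under bounded quantifiers.

Let $k\ge1$ and let $A$ be $\Sigma^1_{k+2}$. Write $A(x,y)$ as $\exists w\,((w)_0=y\wedge B(x,w))$, where $B$ is $\Pi^1_{k+1}$. The formula $B$ consists of $k-1$ alternating real quantifiers followed by a $\Pi^1_2$ or $\Sigma^1_2$ matrix. All reals occur among the $x_\alpha$, so the relation $B(x_\alpha,x_\beta)$ is $\Pi_{k-1}$ over $\K$. Hence
\[ M(\alpha,\beta)\ \equiv\ B(x_\alpha,x_\beta)\wedge\forall\eta<\beta\ \neg B(x_\alpha,x_\eta) \]
is $\Sigma_k$ over $\K$. By Lemma~\ref{lem:translate}, the set
\[ \{(x_\alpha,(x_\beta)_0)\mid M(\alpha,\beta)\} \]
is $\Sigma^1_{k+2}$. For $x$ in the projection of $A$ there is exactly one $\beta$ with $M(\alpha,\beta)$ whenever $x_\alpha=x$, and it does not depend on $\alpha$. So this set uniformizes $A$.
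\end{proof}

\subsection{The size of the continuum}

In $W_\lambda$, the ordinals $\nu<\lambda$ such that $\{x_\alpha\mid\alpha<\nu\}$ is an elementary submodel of second order arithmetic contain a club. Moreover $\kappa^{\aleph_0}=\kappa$ in $L$. So for club many $\nu<\lambda$, every record whose sequence $\xi$ is bounded in $\nu$ is listed below $\nu$. Choose $\nu\ge\kappa$ of cofinality $\omega_1$ in both clubs.

By Lemma~\ref{lem:coding}(2), applied to $\nu$, the reals of $W_\nu$ are exactly the $x_\alpha$ with $\alpha<\nu$. They include the distinct reals $b_\alpha$ for $\alpha<\nu$, so $2^{\aleph_0}=\kappa$ in $W_\nu$. By elementarity, the formulas of Lemmas~\ref{lem:wo} and~\ref{lem:unif} define a well-order and uniformizing functions in $W_\nu$ as well. By Lemma~\ref{lem:structure}, $W_\nu$ is a cofinality-preserving, $\omega^\omega$-bounding generic extension of $L$. So $W_\nu$ satisfies item~1 of Theorem~\ref{thm:sacks}, in both cases.

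\begin{proof}[Proof of Theorem~\ref{thm:random}]
Take $W_\nu$ from the random case, and let $G$ and $R$ denote the generics for $\nu$. Since the extension is $\omega^\omega$-bounding, $\mathfrak d=\aleph_1$. Every null Borel set of $W_\nu$ has a code in $L[G][R\res X]$ for some countable $X\subseteq\nu$. As $R$ is random over $L[G]$, this set contains no $r_\alpha$ with $\alpha\notin X$. So the $r_\alpha$ form a set of size $\kappa$ in $W_\nu$ which meets every null set in a countable set. It follows that $\non(\mathcal N)=\aleph_1$ and $\cov(\mathcal N)=\kappa$.
\end{proof}

\subsection{Coanalytic witnesses}\label{sec:witness}

It remains to specify the family $\mathcal B$ of Section~3. Let $\mathbb S^\omega$ be the full product of $\omega$ copies of Sacks forcing. We use the following standard fact. If a condition of $\mathbb S^\omega$ forces the generic sequence into a Borel set, then this set contains a cube. The reason is that, by fusion, each condition has an extension all of whose points are generic over a given countable elementary submodel (see \cite{Baumgartner}). Consequently, a family of Borel sets in $L$ which covers the reals of every $\mathbb S^\omega$-extension of $L$ is cube dense.

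\begin{lemma}\label{lem:families}
In $L$ there are an almost disjoint family $\mathcal A$, a nonprincipal ultrafilter $\mathcal U$ and an independent family $\mathcal I$, all $\Sigma^1_2$, such that each of the following families is cube dense:
\begin{enumerate}
\item the sets $\{x\subseteq\omega\mid x\text{ is finite or }x\cap A\text{ is infinite}\}$, for $A\in\mathcal A$;
\item the sets $\{x\subseteq[\omega]^2\mid[A]^2\subseteq x\text{ or }[A]^2\cap x=\emptyset\}$, for $A\in\mathcal U$;
\item the sets $\{x\subseteq\omega\mid Y\setminus x\text{ or }Y\cap x\text{ is finite}\}$, where $Y$ is an intersection of finitely many distinct members of $\mathcal I$, some of which may be replaced by their complements.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Start with a recursive partition of $\omega$ into infinitely many infinite sets, and treat the continuous functions $f:\C^\omega\to\mathcal P(\omega)$ in the order $<_L$. Let $\{A_k\mid k<\omega\}$ be the family built so far. By the fact above, there is a cube $K$ such that one of the following holds: all members of $f[K]$ are finite, all meet one fixed $A_k$ in an infinite set, or all are infinite and almost disjoint from every $A_k$. In the first two cases nothing has to be done. In the third, compactness of $f[K]$ gives for each $k$ a finite set $F_k\subseteq\omega\setminus(k\cup A_0\cup\dots\cup A_k)$ which meets every member of $f[K]$. Add $\bigcup_kF_k$ to the family. With $<_L$-least choices, the resulting family is $\Sigma^1_2$.

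2. The usual construction of a selective ultrafilter, carried out with $<_L$-least choices, yields a $\Sigma^1_2$ one. By Laver's theorem \cite{Laver}, a selective ultrafilter generates a selective ultrafilter after forcing with a countable support product of Sacks forcing. So the displayed sets cover the reals of every $\mathbb S^\omega$-extension.

3. By Brendle, Fischer and Khomskii \cite[Section~4]{BFK}, in $L$ there is a $\Sigma^1_2$ maximal independent family which remains maximal after forcing with a countable support product of Sacks forcing. Maximality says precisely that the displayed sets cover $\mathcal P(\omega)$.
\end{proof}

Identify $\mathcal P(\omega)$ and $\mathcal P([\omega]^2)$ with $\C$. Let $\mathcal B$ consist of all intersections of three sets, one from each of these families. It has a $\Sigma^1_2$ set of codes. It is cube dense, because every cube is coordinatewise homeomorphic to $\C^\omega$ and we can pass to subcubes three times.

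\begin{proof}[Proof of Theorem~\ref{thm:sacks}]
Take $W_\nu$ from the Sacks case. It is a $\PP_{\Gamma_\nu}$-generic extension of $L$. By Lemma~\ref{lem:sacks} it has the Sacks property, and $\mathcal B$ covers its reals. Hence in $W_\nu$ the family $\mathcal A$ is mad, $\mathcal I$ is a maximal independent family, and every colouring of pairs with two colours has a homogeneous set in $\mathcal U$. In particular $\mathcal U$ generates an ultrafilter $\mathcal V$. The three families have size $\aleph_1$, and they are $\Sigma^1_2$ in $W_\nu$ because they are $\Sigma^1_2$ in $L$.

We lower the complexity as in \cite{Tornquist}, \cite{Schilhan} and \cite{BFK}. By Kond\^o's theorem, each of the three families is the domain of a function $A\mapsto y_A\in\C$ with $\Pi^1_1$ graph. Let $n_0<n_1<\cdots$ enumerate $A$.
\begin{itemize}
\item For $A\in\mathcal A$ take the two sets $\{(n_k,y_A(k))\mid k<\omega\}$ and $\{(n_k,1-y_A(k))\mid k<\omega\}$. They partition $A\times2$, so we obtain a mad family on $\omega\times2$.
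\item For $A\in\mathcal U$ take $\{(n_k,n_l)\mid l>k+y_A(k)\}$. These sets belong to the Fubini product $\mathcal V\otimes\mathcal V$. They form a base for it, since each member of $\mathcal V\otimes\mathcal V$ contains all increasing pairs from some $A\in\mathcal U$.
\item For $A\in\mathcal I$ take $A\cup\{(A\oplus y_A)\res n\mid n<\omega\}$, a subset of the disjoint union of $\omega$ and $2^{<\omega}$. These sets are independent, because their traces on $\omega$ are. Given any set $X$, some finite Boolean combination of them has a trace on $\omega$ which is almost contained in $X$ or almost disjoint from $X$. Intersecting it with two further members makes its trace on $2^{<\omega}$ finite. So the family is maximal.
\end{itemize}
In each case $A$ and $y_A$ can be recovered arithmetically from the new set, up to flipping $y_A$ in the first case. So the three new families are $\Pi^1_1$, and they have size $\aleph_1$.
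\end{proof}

\subsection{There is no dual global pattern}

Recall that a pointclass has the \emph{reduction property} if any two of its sets contain disjoint sets from the class with the same union. It has the \emph{separation property} if any two disjoint sets in it are separated by a set which belongs to the class together with its complement. Reduction for a class implies separation for its dual.

In our models reduction holds on the $\Sigma$-side at all levels from the second on. Hoffelner recently forced $\Sigma^1_n$-separation for all $n\ge3$, and he points out that $\Pi$-uniformization cannot hold at two adjacent levels \cite{HoSep}. The following observation, which we have not found in the literature, shows that the intermediate property of $\Pi$-reduction cannot hold globally either.

\begin{proposition}[$\mathsf{ZFC}$]\label{prop:dual}
Let $n\ge1$. If $\boldsymbol\Pi^1_n$ has the reduction property, then $\boldsymbol\Sigma^1_{n+1}$ does not have the separation property. In particular $\boldsymbol\Pi^1_{n+1}$ does not have the reduction property.
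\end{proposition}

\begin{proof}
Let $U\subseteq\C^2$ be a universal $\boldsymbol\Sigma^1_{n+1}$ set. For $i<2$ put $S_i=\{z\mid((z)_i,z)\in U\}$, and write $z\in S_i$ as $\exists y\,P_i(z,y)$, where $P_i$ is $\boldsymbol\Pi^1_n$. Let $R_0,R_1$ be $\boldsymbol\Pi^1_n$ sets which reduce $\{(z,y_0,y_1)\mid P_0(z,y_0)\}$ and $\{(z,y_0,y_1)\mid P_1(z,y_1)\}$. Define
\[ T_0=\{z\mid\exists y_0\,\forall y_1\,R_0(z,y_0,y_1)\},\qquad T_1=\{z\mid\exists y_1\,\forall y_0\,R_1(z,y_0,y_1)\}. \]
These sets are $\boldsymbol\Sigma^1_{n+1}$, and they are disjoint because $R_0$ and $R_1$ are. If $z\in S_0\setminus S_1$, then any $y_0$ with $P_0(z,y_0)$ witnesses $z\in T_0$. Likewise $S_1\setminus S_0\subseteq T_1$.

Suppose that $D$ is $\boldsymbol\Delta^1_{n+1}$, contains $T_0$ and is disjoint from $T_1$. Choose $z$ such that the section of $U$ at $(z)_0$ is $\C\setminus D$ and the section at $(z)_1$ is $D$. If $z\in D$, then $z\in S_1\setminus S_0\subseteq T_1$. If $z\notin D$, then $z\in S_0\setminus S_1\subseteq T_0$. Both are impossible.
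\end{proof}

\end{document}
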